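\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mI}{{\mathcal I}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\numberwithin{equation}{section}

\title[Two-orbit maniplexes]{A short existence proof for two-orbit maniplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flags of a two-orbit maniplex fall into two classes under its automorphism group, and its type records which adjacencies stay within a class. Pellicer, Poto\v{c}nik and Toledo proved that all $2^n-1$ types occur in every rank $n\ge 3$. We give a short and elementary proof, in which one action on $2^n(n+11)$ points and one commutator yield finite examples of all types at once. The argument extends to show that every finite premaniplex of rank at least $3$ is the symmetry type graph of a finite abstract polytope.
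\end{abstract}

\maketitle

\section{Introduction}

Maniplexes, introduced by Wilson \cite{Wil}, are edge-coloured graphs that include the flag graphs of maps and of abstract polytopes. Dividing a maniplex by its automorphism group gives its symmetry type graph \cite{CRHT}, which has one vertex for each orbit of flags. In rank $n$ there are $2^n-1$ candidates for such a graph on two vertices. Pellicer, Poto\v{c}nik and Toledo \cite{PPT} showed that for $n\ge 3$ each of them is realised (see Theorem~\ref{theo:main}).

Covering a given candidate by a maniplex with at most two orbits is easy. The difficulty is to exclude an automorphism that exchanges the two fibres. We exclude it by writing down a word in the generators that acts non-trivially over one vertex of the candidate and trivially over the other. Neither the word nor the set on which it acts depends on the candidate. The proof needs no induction on the rank, no auxiliary polytopes and no division into types, and it relies on no earlier theorem.

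Section~\ref{sec:basic} fixes the notation and states the results. Section~\ref{sec:fibres} explains why such a word is enough, and Section~\ref{sec:construction} constructs it, which completes the proof of Theorem~\ref{theo:main}. Section~\ref{sec:more} is a supplement that carries the argument over to any number of orbits and to polytopes.

\section{Basic notions}\label{sec:basic}

\subsection{Maniplexes}

Throughout, $n\ge 3$, groups act on the right, and
\[
W=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ \ r_ir_j=r_jr_i \text{ for } |i-j|\ge 2\rangle .
\]
A \emph{premaniplex} of rank $n$ is a non-empty set with a transitive action of $W$. It is drawn as a graph by joining $\Phi$ to $\Phi^{r_i}$ with an edge of colour $i$, which is a semi-edge if $\Phi^{r_i}=\Phi$. It is an \emph{$n$-maniplex}, and its elements are called \emph{flags}, if $\Phi,\Phi^{r_0},\dots,\Phi^{r_{n-1}}$ are pairwise distinct for every $\Phi$.

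For a subgroup $N\le W$, we write $W/N$ for the premaniplex of right cosets of $N$. Another example is $\ZZ_2^n$, with standard basis $e_0,\dots,e_{n-1}$ and action $x^{r_i}=x+e_i$. This is a maniplex, and hence so is every premaniplex that maps equivariantly to it. In particular,
\begin{equation}\label{eq:maniplex}
W/N \text{ is a maniplex whenever $N$ fixes a point of } \ZZ_2^n .
\end{equation}

\subsection{Symmetry type graphs}

An \emph{automorphism} of a premaniplex $\mM$ is a permutation of $\mM$ commuting with $W$. The group $W$ acts on the set of orbits of $\Aut(\mM)$, and the resulting premaniplex is the \emph{symmetry type graph} of $\mM$.

For a proper subset $\mI$ of $\{0,\dots,n-1\}$, let $2^n_\mI$ be the premaniplex on $\ZZ_2$ in which $r_i$ fixes both points if $i\in\mI$ and swaps them otherwise. A maniplex with this symmetry type graph is \emph{of type $2^n_\mI$}. The theorem of \cite{PPT} reads as follows.

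\begin{theorem}\label{theo:main}
Let $n\ge 3$ and $\mI\subsetneq\{0,\dots,n-1\}$. Then some finite $n$-maniplex is of type $2^n_\mI$.
\end{theorem}

The chiral case $\mI=\emptyset$ goes back to Pellicer \cite{Pel}. The proof in \cite{PPT} starts from the known examples of rank $3$. It builds a tower of regular polytopes with asymmetric sets of facets, extends them by two kinds of voltage assignment, and compares the orders of two elements of the voltage group. Moch\'an \cite{Moc} showed that some of the resulting maniplexes are polytopes. Piedade and Tranchida \cite{PT} recently obtained infinite polytopes of every type $2^n_\mI$ from the theory of acylindrically hyperbolic groups, and they record the finite case as open.

Whether every premaniplex is the symmetry type graph of a maniplex, or of a polytope, is asked in \cite[Problem 12]{CP} and \cite{HM}. Lek\v{s}e \cite{Lek} answered the question on maniplexes for finite premaniplexes of ranks $3$ and $4$, using actions on trees and a lifting theorem of Poto\v{c}nik and Spiga. Our method gives the following.

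\begin{theorem}\label{theo:general}
Every finite premaniplex of rank $n\ge 3$ is the symmetry type graph of a finite abstract $n$-polytope.
\end{theorem}

Several ingredients have precedents. Ruling out an unwanted automorphism by testing a single word is the strategy of \cite{PPT}. The coloured path of Section~\ref{sec:construction} is a caterpillar in the sense of Hubard and Moch\'an \cite{HM}. Isolating a cycle of prime length by taking a power is a standard device for coset diagrams, as in \cite{Con}. Our rule for opening edges is a voltage assignment that is constant along hyperplanes, in the spirit of Haglund and Wise \cite{HW}. Finally, the last step of Section~\ref{sec:more} uses a finite-index analogue of the Brunnian subgroup of \cite{PT}.

\section{Fibres and symmetry}\label{sec:fibres}

\begin{lemma}\label{lem:fibre}
Let $T$ be a premaniplex, $Y$ a finite $W$-set and $\wp\colon Y\to T$ an equivariant map. Let $t\in T$, and let $N\le W$ be the pointwise stabiliser of the fibre $\wp^{-1}(t)$. Suppose that some $w\in W$ moves a point of this fibre and fixes all points of the other fibres. Then $W/N$ is finite and its symmetry type graph is isomorphic to $T$.
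\end{lemma}

\begin{proof}
The index of $N$ is finite because $Y$ is finite. For $h\in W$, the group $h^{-1}Nh$ is the pointwise stabiliser of $\wp^{-1}(t^h)$. If $t^h=t$, this group is $N$. If $t^h\ne t$, it contains $w$, whereas $N$ does not. Hence the normaliser of $N$ is the stabiliser $H$ of $t$.

An automorphism of $W/N$ taking $N$ to $Nh$ must be the map $Ng\mapsto Nhg$, and this map is a well-defined bijection precisely when $h$ normalises $N$. The orbits of $\Aut(W/N)$ therefore correspond to the right cosets of $H$, and the symmetry type graph is $W/H\cong T$.
\end{proof}

\section{Construction}\label{sec:construction}

Let $P$ be the path with vertices $-4,-3,\dots,n+6$ whose edges, from left to right, have the colours
\[
\underbrace{2,\ 1,\ 2,\ 1}_{\text{left tail}},\quad
\underbrace{0,\ 1,\ \dots,\ n-1}_{\text{middle}},\quad
\underbrace{n-2,\ n-3,\ n-2,\ n-3,\ n-2,\ n-3}_{\text{right tail}} .
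\]
The left tail has the five vertices $L=\{-4,\dots,0\}$, the right tail has the seven vertices $R=\{n,\dots,n+6\}$, and the middle edge of colour $i$ joins $i$ to $i+1$. Edges that share a vertex have colours differing by exactly $1$.

Let $x=(x_0,\dots,x_{n-1})\in\ZZ_2^n$. We call the middle edge of colour $i$ \emph{open at $x$} if
\[
x_{i-1}=1\quad\text{and}\quad x_{i+1}=0,
\]
where the first condition is omitted for $i=0$ and the second for $i=n-1$. The edges of the tails are open at every $x$. Let $\sigma_i(x)$ be the permutation of the vertices of $P$ that swaps the ends of each edge of colour $i$ that is open at $x$, and fixes the other vertices. On the set $Y=\ZZ_2^n\times P$ define
\begin{equation}\label{eq:action}
(x,k)^{r_i}=\bigl(x^{r_i},\,k^{\sigma_i(x)}\bigr).
\end{equation}

\begin{lemma}\label{lem:action}
Formula \eqref{eq:action} defines an action of $W$ on $Y$.
\end{lemma}

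\begin{proof}
We have $\sigma_i(x^{r_j})=\sigma_i(x)$ whenever $j\ne i\pm1$. Taking $j=i$ shows that $r_i^2$ acts trivially. If $|i-j|\ge 2$, then $\sigma_i(x)$ and $\sigma_j(x)$ have disjoint supports, so both $r_ir_j$ and $r_jr_i$ send $(x,k)$ to $(x^{r_ir_j},k^{\sigma_i(x)\sigma_j(x)})$.
\end{proof}

For $g\in W$, let $g_x$ be the permutation of the vertices of $P$ given by $(x,k)^g=(x^g,k^{g_x})$. We shall use the elements
\[
a=(r_1r_2)^{168},\qquad b=(r_{n-2}r_{n-3})^{120},\qquad v=r_0r_1\cdots r_{n-1}.
\]
The first two rotate the tails, and the third crosses from one tail to the other only if it starts at $x=0$. The next two lemmas make this precise.

\begin{lemma}\label{lem:tails}
For every $x$ we have $x^a=x^b=x$. Moreover, $a_x$ is a cycle with support $L$, and $b_x$ is a cycle with support $R$.
\end{lemma}

\begin{proof}
The element $c=(r_1r_2)^2$ fixes $x$, so $a$ fixes $x$ and $a_x=(c_x)^{84}$. Keep only the edges of $P$ of colours $1$ and $2$. Then $c_x$ preserves each component of the remaining graph, and $L$ is one of these components. The two alternating matchings of a path on $m$ vertices, viewed as involutions, have an $m$-cycle as their product. As the edges of the tail are always open, $c_x$ acts on $L$ as the square of a $5$-cycle, which is a $5$-cycle.

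Every other component has at most four vertices, except that $R$ is a component when $n=4$, and then $c_x$ acts on it as a $7$-cycle. Since $84=12\cdot 7$ is prime to $5$, the power $(c_x)^{84}$ is a $5$-cycle on $L$ and is trivial elsewhere.

For $b$, use the colours $n-2$ and $n-3$, exchange the roles of $L$ and $R$, and replace $84$ by $60=12\cdot5$.
\end{proof}

\begin{lemma}\label{lem:cross}
The permutation $v_x$ maps some vertex of $L$ into $R$ if and only if $x=0$.
\end{lemma}

\begin{proof}
The distance from $L$ to $R$ is $n$, and each of the $n$ letters of $v$ moves a vertex along at most one edge. So a vertex of $L$ reaches $R$ exactly when it starts at $0$ and, for every $i$, the letter $r_i$ finds the middle edge of colour $i$ open. When $r_i$ is applied, the first coordinate is $x+e_0+\dots+e_{i-1}$, so that edge is open if and only if $x_{i-1}=0$ and $x_{i+1}=0$ (omitting indices that are out of range). These conditions hold for all $i$ exactly when $x=0$.
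\end{proof}

\begin{proposition}\label{pro:word}
The commutator $w=[a,\,vbv^{-1}]$ moves some point of $\{0\}\times P$ and fixes all points of $Y$ outside $\{0\}\times P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tails}, both $a$ and $vbv^{-1}$ preserve each set $\{x\}\times P$. They act on it as cycles, whose supports are $L$ and the preimage of $R$ under $v_x$, respectively. If $x\ne0$, these supports are disjoint by Lemma~\ref{lem:cross}, so the cycles commute.

If $x=0$, the supports meet. Two commuting cycles preserve each other's supports, so these supports are disjoint or equal. Ours have different sizes, and therefore the cycles do not commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The map $\wp\colon Y\to 2^n_\mI$ given by $\wp(x,k)=\sum_{i\notin\mI}x_i$ is equivariant, and $\wp^{-1}(0)$ contains $\{0\}\times P$. Let $N$ be the pointwise stabiliser of $\wp^{-1}(0)$. By Proposition~\ref{pro:word} and Lemma~\ref{lem:fibre}, $W/N$ is finite and has symmetry type graph $2^n_\mI$. By \eqref{eq:maniplex}, it is a maniplex.
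\end{proof}

\section{More than two orbits}\label{sec:more}

We now prove Theorem~\ref{theo:general}. Fix a finite premaniplex $T$ and a vertex $t\in T$. For $J\subseteq\{0,\dots,n-1\}$, let $W_J=\langle r_j: j\in J\rangle$, and let $\pi_J$ be the endomorphism of $W$ that fixes $r_j$ for $j\in J$ and sends the other generators to $1$. Note that $\pi_J\pi_{J'}=\pi_{J\cap J'}$.

\subsection{A maniplex with symmetry type graph $T$}

We first find a replacement for $\ZZ_2^n$. Let $K_0$ be the kernel of the action of $W$ on the disjoint union of $T$ and $\ZZ_2^n$, and put
\[
K_1=\bigcap_J\pi_J^{-1}(K_0),\qquad G=W/K_1 .
\]
Then $K_1\le K_0$ is a normal subgroup of finite index in $W$. Each $\pi_J$ maps $K_1$ into itself, and so induces an endomorphism of the finite group $G$. We keep the names $r_i$ and $\pi_J$ in $G$.

The subgroup $C_i=\langle r_j: j\ne i\pm1\rangle$ of $G$ centralises $r_i$, and
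\begin{equation}\label{eq:meet}
C_0\cap\dots\cap C_{n-1}=1 .
\end{equation}
Indeed, every index $j$ equals $i\pm1$ for some $i$. An element of the intersection is therefore fixed by each $\pi_J$ with $|J|=n-1$, and hence by their composite $\pi_\emptyset$.

Let $m=|G|$, and choose distinct primes $p$ and $q$ not dividing $6m$. Extend the tails of $P$, continuing their alternating colours, so that $|L|=p$ and $|R|=q$. The edges of the tails are again always open, and the middle edge of colour $i$ is now open at $x\in G$ if $x\in r_0\cdots r_{i-1}C_i$. With $x^{r_i}=xr_i$, we still have $\sigma_i(x^{r_j})=\sigma_i(x)$ for $j\ne i\pm1$. So, as in Lemma~\ref{lem:action}, formula \eqref{eq:action} defines an action of $W$ on $Y=G\times P$. Put
\[
a=(r_1r_2)^{12qm},\qquad b=(r_{n-2}r_{n-3})^{12pm},\qquad v=r_0\cdots r_{n-1},\qquad w=[a,\,vbv^{-1}].
\]

\begin{lemma}\label{lem:word2}
The element $w$ moves some point of $\{1\}\times P$ and fixes all points of $Y$ outside $\{1\}\times P$.
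\end{lemma}

\begin{proof}
Lemma~\ref{lem:tails} holds with the same proof, using $c=(r_1r_2)^m$ and replacing $5$ and $7$ by $p$ and $q$. As in Lemma~\ref{lem:cross}, $v_x$ maps a vertex of $L$ into $R$ if and only if
\[
xr_0\cdots r_{i-1}\in r_0\cdots r_{i-1}C_i\qquad\text{for } i=0,\dots,n-1 .
\]
These conditions hold for $x=1$. Conversely, suppose they hold for $x$. If $x$ commutes with $r_0,\dots,r_{i-1}$, then the condition for $i$ gives $x\in C_i$, so $x$ also commutes with $r_i$. By induction $x$ lies in every $C_i$, and $x=1$ by \eqref{eq:meet}. The proof of Proposition~\ref{pro:word} now applies, with $1$ in place of $0$.
\end{proof}

Define $\wp\colon Y\to T$ by $\wp(x,k)=t^x$, and let $N$ be the pointwise stabiliser of $\wp^{-1}(t)$. Then $N\le K_1\le K_0$. By Lemmas~\ref{lem:fibre} and~\ref{lem:word2} and by \eqref{eq:maniplex}, $W/N$ is a finite maniplex with symmetry type graph $T$.

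\subsection{Passing to a polytope}

An \emph{$i$-face} of a maniplex is a component of the graph left after deleting the edges of colour $i$. An $i$-face precedes a $j$-face if $i\le j$ and they have a flag in common. Garza-Vargas and Hubard \cite[Section 4]{GH} proved that a maniplex is the flag graph of an abstract polytope if and only if, for every chain of faces, the intersection of these subgraphs is connected. In that case the polytope and the maniplex have the same automorphisms.

Let $K_2$ be the kernel of the action of $W$ on $Y$, and let $K_3$ be the intersection of the groups $\pi_J^{-1}(K_2)$ over all \emph{proper} subsets $J$ of $\{0,\dots,n-1\}$. Both are normal subgroups of finite index in $W$, and
\begin{equation}\label{eq:retract}
\pi_J(K_3)\le K_2\cap K_3\qquad\text{for every proper subset } J .
\end{equation}

\begin{lemma}\label{lem:brunnian}
The element $w$ belongs to $K_3$.
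\end{lemma}

\begin{proof}
Let $J$ be a proper subset. As the exponents defining $a$ and $b$ are even, $\pi_J(a)\in\{a,1\}$ and $\pi_J(b)\in\{b,1\}$. The word $\pi_J(v)$ has fewer than $n$ letters, so it never takes a vertex of $L$ into $R$. Thus $\pi_J(a)$ and $\pi_J(vbv^{-1})$ have disjoint supports in $Y$, and $\pi_J(w)\in K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
Let $N'=N\cap K_3$ and $\mM=W/N'$. This is a finite maniplex by \eqref{eq:maniplex}. The conjugate $h^{-1}N'h=h^{-1}Nh\cap K_3$ equals $N'$ if $t^h=t$, and otherwise it contains $w\notin N'$, by Lemma~\ref{lem:brunnian}. As in Lemma~\ref{lem:fibre}, the symmetry type graph of $\mM$ is $T$.

Suppose that $\Phi^g=\Phi^h$ for a flag $\Phi$ of $\mM$ and elements $g\in W_J$ and $h\in W_{J'}$, where $J$ is proper. Then $gh^{-1}$ lies in a conjugate of $N'$, and hence in $K_3$. By \eqref{eq:retract},
\[
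g\,\pi_J(h)^{-1}=\pi_J(gh^{-1})\in K_2\cap K_3 .
\]
The group $K_2\cap K_3$ is normal in $W$ and contained in $N'$, so it fixes every flag. Therefore $\Phi^g=\Phi^{\pi_J(h)}$, where $\pi_J(h)\in W_{J\cap J'}$.

In other words, two flags joined both by a walk with colours in $J$ and by a walk with colours in $J'$ are joined by a walk with colours in $J\cap J'$. Now take two flags common to all faces of a chain with ranks $i_1,\dots,i_s$. For each of these colours, the flags are joined by a walk that avoids it. Applying the previous statement repeatedly gives one walk that avoids all of $i_1,\dots,i_s$, and this walk stays inside every face of the chain. By the criterion of \cite{GH}, $\mM$ is the flag graph of an abstract polytope.
\end{proof}

\end{document}
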